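\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}

\title{The stable range of round-section braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how wide a round container must be for $n$ hard disks of unit diameter to behave like $n$ points in the plane.
For $n\ge 10^{6}$ and $k\le n/200$, we find the exact diameter beyond which the disk and point configuration spaces have the same homotopy and homology groups in degrees at most $k$.
It is one more than the circumdiameter of the cyclic polygon of perimeter $n$ with sides $k+1,2,1,\dots,1$.
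In particular, we obtain the exact thresholds for the hard disk space to be connected and for its fundamental group to be the braid group; both are $n/\pi+1+o(1)$.
Below the threshold, for fixed $k$, the isomorphisms are lost and regained at least linearly many times in $n$.
\end{abstract}

\section{Introduction}

We find how much room round strands in a round tube need in order to braid like ideal ones.
Let $CC_{n}(r)$ be the unordered configuration space of $n$ unit-diameter disks in a disk of diameter $r$.
For large $n$, we give the least $r_{0}$ such that $\pi_{1}\big(CC_{n}(r)\big)$ is the braid group $Br_{n}$ for every $r\ge r_{0}$.
We do the same for connectivity, and for homology in a range of degrees that grows linearly with $n$.
We do not list all critical configurations.
Instead, we bound their Morse indices from below by counting infinitesimal motions, and we prove that the only ones of small index are rings of disks along the wall.

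\subsection{Disk configuration spaces}

Write $F_{n}(\R^{2})$ and $C_{n}(\R^{2})$ for the ordered and unordered configuration spaces of $n$ points in the plane.

\begin{defn}
The \emph{ordered configuration space of $n$ open unit-diameter disks in the disk of diameter $r$} is
\[
CF_{n}(r):=\Big\{(x_{1},\dots,x_{n})\in(\R^{2})^{n}\ \Big|\ |x_{i}|\le \tfrac{r-1}{2}\text{ and }|x_{i}-x_{j}|\ge 1\text{ for }i\neq j\Big\}.
\]
Its quotient by $S_{n}$ is $CC_{n}(r)$, and we call $\pi_{1}\big(CC_{n}(r)\big)$ a \emph{round-section braid group}.
\end{defn}

These are subspaces of $F_{n}(\R^{2})$ and $C_{n}(\R^{2})$.
After computing the first homology of the analogous spaces of squares, Pham, Wawrykow, and Zweiback end their paper \cite{PWZ} with the following two problems.

\begin{quest}\label{q1}
For which $r$ is $\pi_{1}\big(CC_{n}(r)\big)$ isomorphic to $Br_{n}$?
\end{quest}

\begin{quest}\label{q2}
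For which $r$ do $CC_{n}(r)$ and $C_{n}(\R^{2})$ have the same $k$-th homology?
\end{quest}

The case $k=0$ is the connectivity problem for hard disks.
Diaconis raised it for a square container \cite{Di}, and Baryshnikov, Bubenik, and Kahle asked for the threshold in general containers \cite{BBK}.

\subsection{Main results}

For $n\ge 10^{6}$ and $0\le k\le n/200$, let $r_{n,k}$ be the unique solution $r>1+n/\pi$ of
\begin{equation}\label{threshold}
(n-k-3)\arcsin\frac{1}{r-1}+\arcsin\frac{2}{r-1}+\arcsin\frac{k+1}{r-1}=\pi .
\end{equation}
For fixed $k$, expanding the arcsines gives
\[
r_{n,k}=\frac{n}{\pi}+1+\frac{\pi}{6n}+\frac{\pi}{n^{2}}\left(1+\binom{k+2}{3}\right)+O_{k}(n^{-3}).
\]
Our main theorem says that this is exactly where the stable range in Questions~\ref{q1} and \ref{q2} begins.

\begin{thm}\label{main}
Let $n\ge 10^{6}$ and $0\le k\le n/200$.
\begin{enumerate}
\item[(a)] If $r\ge r_{n,k}$, then the inclusions $CF_{n}(r)\hookrightarrow F_{n}(\R^{2})$ and $CC_{n}(r)\hookrightarrow C_{n}(\R^{2})$ induce isomorphisms on $\pi_{i}$ and $H_{i}$ for all $i\le k$.
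\item[(b)] If $r<r_{n,k}$ is sufficiently close to $r_{n,k}$, then neither inclusion is injective on $H_{k}$, and $H_{k}\big(CC_{n}(r)\big)$ is not even abstractly isomorphic to $H_{k}\big(C_{n}(\R^{2})\big)$.
\end{enumerate}
\end{thm}

\begin{cor}
Let $n\ge 10^{6}$.
The space $CF_{n}(r)$ is connected for every $r\ge r_{0}$ if and only if $r_{0}\ge r_{n,0}$.
We have $\pi_{1}\big(CC_{n}(r)\big)\cong Br_{n}$ for every $r\ge r_{0}$ if and only if $r_{0}\ge r_{n,1}$.
\end{cor}

The constants $10^{6}$ and $200$ are not optimized.
Our second theorem shows that the answers to the two questions are not monotone in $r$.
For a definite proportion of the diameters below the threshold, failure requires the circumference $\pi(r-1)$ to be nearly an integer.

\begin{thm}\label{windows}
For every $k\ge 0$ there are $c,M>0$ such that the conclusion of Theorem~\ref{main}(a) holds whenever
\[
\pi(r-1)\ge(1-c)n\qquad\text{and}\qquad\operatorname{dist}\big(\pi(r-1),\Z\big)>M/n .
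\]
On the other hand, if $n$ is large and $n/2\le m\le n$, then $CF_{n}(r)\hookrightarrow F_{n}(\R^{2})$ is not injective on $H_{k}$ for $r$ slightly less than $r_{m,k}$.
\end{thm}

We do not describe all diameters with $\pi(r-1)<(1-c)n$.

\subsection{A brief history of hard disks}

\emph{Round disks:}
Diaconis, Lebeau, and Michel proved that hard disks in a box have a connected configuration space when the side is a large multiple of $n$ diameters \cite{DLM}.
Baryshnikov, Bubenik, and Kahle showed that the topology can change only at mechanically balanced configurations, and they located the first change for a box \cite{BBK}.
In a round container, Alpert proved that there are no balanced configurations for $r>n$, and that for $r\ge(2n+3)/3$ they are all chains along a diameter \cite{Al}.
Ramsey determined the homotopy types for four disks and found nontrivial classes in $\pi_{n-3}$ \cite{Ra}.
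We know of no earlier general stability result below $r\approx 2n/3$.

\emph{Strips and squares:}
More is known where a cellular model is available.
Alpert, Kahle, and MacPherson found the stable range for disks in an infinite strip \cite{AKM}.
Stable ranges for squares in a rectangle were obtained by Gonz\'alez, Kahle, and Wawrykow \cite{GKW} and, for the first homology of the unordered space, in \cite{PWZ}.
There the rectangle can be almost full, whereas at the threshold of Theorem~\ref{main} the disks cover only about $\pi^{2}/n$ of the container.

\emph{Sparse jamming:}
A closed ring of disks pressed against a round wall is jammed, like an arch.
This elementary fact suggests the value $n/\pi$, and the difficulty is to rule out anything cheaper.
B\"or\"oczky \cite{Bo} and Kahle \cite{Ka} built long thin bridges in which no single disk can move.
Dennis and Corwin built bridges of unequal disks and checked numerically that they resist collective motions as well \cite{DC}.
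A rigid bridge across the container with fewer than $\pi$ disks per unit length would beat the ring.
We show that a bridge of equal disks needs asymptotically at least four.

\subsection{Strategy and outline}

Section~\ref{morse} sets up a Morse theory that allows degenerate critical points.
We call a balanced contact graph a web, and we show that a web with many infinitesimal flexes cannot affect homotopy groups of low degree.
The argument rests on the observation, used by Connelly \cite{Co}, that between flat walls an infinitesimal motion of disks extends linearly to a true one.
The contractible case of our link computation was announced without proof in \cite{BBK}.

Section~\ref{geometry} classifies the webs of small index.
Its main tool is Lemma~\ref{bands}, an inequality for plane graphs with unit edges.
The proof groups edges along triangles and rhombi, as in the theory of braced frameworks \cite{BC,GL}, and counts the groups with Kreweras's complement of a noncrossing partition \cite{Kr}.

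In Section~\ref{threshold section} we analyze the remaining webs, which are cyclic polygons, and prove Theorem~\ref{main}.
Section~\ref{below} contains the proof of Theorem~\ref{windows} and two questions.

\section{Morse theory for webs}\label{morse}

It is convenient to give each center its own container.
For a tuple $K=(K_{1},\dots,K_{n})$ of compact convex sets with the origin in their interiors, put
\[
X(K):=\big\{x\in K_{1}\times\dots\times K_{n}\ \big|\ |x_{i}-x_{j}|\ge1\text{ for }i\ne j\big\}.
\]
Let $X^{>}(K)$ be the subspace where all distances exceed $1$.
Let $X^{\circ}(K)\subset X^{>}(K)$ be the subspace where, in addition, each $x_{i}$ is interior to $K_{i}$.
We write $B_{R}$ for the closed disk of radius $R$ about the origin, $X(\bR)$ for $X(B_{R_{1}},\dots,B_{R_{n}})$, and $X(R)=CF_{n}(2R+1)$ when all the radii equal $R$.
Containers are compared in the Hausdorff metric.

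A map is a \emph{$k$-isomorphism} if it induces bijections on $\pi_{i}$ for all $i\le k$ and all base points.
We use two standard facts repeatedly.
\begin{itemize}
\item[(I)] Given maps $A\to B\to C\to D$, if $A\to C$ and $B\to D$ are $k$-isomorphisms, then so is $A\to B$.
\item[(T)] A continuous semialgebraic function $f$ on a compact semialgebraic set is affine on the simplices of some triangulation \cite[Chapter II]{Sh}.
Hence, if $(a,b)$ avoids the finitely many values at the vertices, then $\{f\ge b\}$ is a deformation retract of $\{f>a\}$ and of $\{f\ge t\}$ for $a<t<b$.
\end{itemize}

\subsection{Webs and their limits}

A \emph{contact} of $x\in X(K)$ is a pair with $|x_{i}-x_{j}|=1$.
Drawn with straight edges, the contacts form a plane graph whose angles are all at least $\pi/3$.

\begin{defn}
A \emph{web} of $x\in X(K)$ is a connected subgraph $G$ of the contact graph, with at least one edge, that admits positive edge weights $\omega_{ij}$ such that at each of its vertices the force
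\[
\Phi_{i}:=\sum_{j:\,ij\in G}\omega_{ij}(x_{i}-x_{j})
\]
is zero or an outward normal to $K_{i}$ at $x_{i}$.
Its \emph{pins} are the vertices $x_{i}\in\partial K_{i}$.
A \emph{flex} of $G$ is a vector $w\in(\R^{2})^{n}$ that vanishes at the pins and outside $G$, and satisfies $\langle w_{i}-w_{j},x_{i}-x_{j}\rangle=0$ on every edge of $G$.
The \emph{index} of $G$ is the dimension of the space of flexes.
\end{defn}

A vertex of largest norm has $\Phi_{i}\neq0$, so every web has a pin.
Therefore
\[
\|w\|^{2}:=\sum_{ij\in G}|w_{i}-w_{j}|^{2}
\]
defines a norm on flexes.
At an unpinned vertex, each angle between consecutive edges is at most $\pi$.
Equality occurs exactly when the vertex has degree two, and then we call it \emph{straight}.
Moving one straight vertex perpendicularly to its edges is a flex, so the number of straight vertices is at most the index.

\begin{defn}
Suppose that $K^{\nu}_{i}\to B_{R_{i}}$ for each $i$, and that $x^{\nu}\in X(K^{\nu})$ converge.
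Suppose that the $x^{\nu}$ have webs $G^{\nu}$ of index at most $j$, all with the same labeled edges and pins.
We call the limiting graph, with those pins, a \emph{limit web of index at most $j$} for $\bR$.
\end{defn}

Constant sequences are allowed, so webs in round containers are limit webs.

\begin{prop}\label{central}
Let $G$ be a limit web at distance $h>0$ from the origin.
Then $G$ has a cycle $\gamma$ bounding a convex region whose interior contains the origin and misses $G$.
This \emph{central cycle} has $m\ge2\pi h$ edges, and at most $3(n-m)$ of its vertices have degree greater than two in $G$.
\end{prop}

\begin{proof}
First, an angle between consecutive edges at a vertex $y$ that contains the direction $-y$ in its interior is at most $\pi$.
Otherwise, for large $\nu$, the edges of $G^{\nu}$ at this vertex lie in a sector of angle less than $\pi$ that stays away from the direction $-y$.
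The force $\Phi$ is then nonzero, and $-\Phi$ lies in that sector.
But $\Phi$ is an outward normal, so its direction converges to that of $y$, a contradiction.

Now let a ray from the origin first meet $G$ at $y$.
Either $y$ is interior to an edge transverse to the ray, or $y$ is a vertex and the angle just considered is bounded by edges on opposite sides of the ray.
In both cases, all nearby rays first meet $G$ along those edges.
The set of rays meeting $G$ is thus open, closed, and nonempty, so it consists of all rays.
The first intersection points trace out a star-shaped, locally convex cycle $\gamma$.
It bounds a convex region containing $B_{h}$, so $m\ge2\pi h$.

A third edge at a vertex of $\gamma$ must lead to a vertex outside this region.
Such a vertex sees $\gamma$ within an open half-plane, so it has at most three neighbors on $\gamma$.
\end{proof}

The next proposition is the usual deformation at a regular value \cite{BBK}, made uniform in the container.

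\begin{prop}\label{push}
Let $A\subset X(R)$ be a compact set of configurations without webs.
There are a continuous vector field $\xi$ near $A$ and an $s>0$ with the following property.
If the $K_{i}$ are close enough to $B_{R}$ and $x\in X(K)$ is close enough to $A$, then $x+t\xi(x)\in X^{\circ}(K)$ for $0<t\le s$.
\end{prop}

\begin{proof}
Let $p\in A$.
By Gordan's theorem of the alternative, there is a $\xi$ with $\langle\xi_{i}-\xi_{j},p_{i}-p_{j}\rangle>0$ at every contact and $\langle\xi_{i},p_{i}\rangle<0$ whenever $|p_{i}|=R$.
Indeed, a nontrivial nonnegative relation among these inequalities would give a web.
A partition of unity produces a continuous $\xi$ that satisfies them along $A$.

By compactness there is a $\delta>0$ such that, for $x$ near $A$, the first product exceeds $\delta$ when $|x_{i}-x_{j}|\le1+\delta$, and the second is below $-\delta$ when $|x_{i}|\ge R-\delta$.
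For small $s$, all distances in $x+t\xi(x)$ then exceed $1$, and $|p_{i}+s\xi_{i}(p)|<R$ for all $p\in A$.
Under the closeness assumptions, $x_{i}+s\xi_{i}(x)$ is therefore interior to $K_{i}$.
By convexity, so is $x_{i}+t\xi_{i}(x)$.
\end{proof}

\subsection{Polygonal containers}

Suppose that a component $G$ of the contact graph of $p\in X(K)$ is a web.
Adding a flex $w$ to $p$ changes the length of the edge $ij$ to $(1+|w_{i}-w_{j}|^{2})^{1/2}$.
So for small $\epsilon>0$, the \emph{flex sphere} $\{p+w:\|w\|=\epsilon\}$ consists of configurations in $X(K)$ with fewer contacts than $p$.

\begin{lem}\label{polygons}
Let the $K_{i}$ be convex polygons.
Suppose that whenever a component $G$ of the contact graph of some $p\in X(K)$ is a web, one of the following holds:
\begin{enumerate}
\item[(i)] $G$ has index at least $k+2$;
\item[(ii)] $G$ has index $k+1$, and its flex sphere is null-homotopic among the configurations in $X(K)$ with fewer contacts than $p$.
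\end{enumerate}
Then $X^{>}(K)\hookrightarrow X(K)$ is a $k$-isomorphism.
\end{lem}

\begin{proof}
Choose a semialgebraic Whitney stratification of $X=X(K)$ with connected strata, on each of which the set of defining inequalities that hold with equality is constant.
Add the strata outside $X^{>}(K)$ one at a time, by increasing number of contacts and, for a fixed number, by decreasing dimension.
Each partial union is open in $X$.
It suffices to treat one step $U\subset U\cup\sigma$.

By Thom--Mather theory \cite[Part I, Chapter 1]{GM}, $\sigma$ has a neighborhood that is the mapping cylinder of a fiber bundle over $\sigma$.
The fiber at $p\in\sigma$ is the link $p+\epsilon L_{\epsilon}$, where $\epsilon$ is small, $\mathcal N$ is any linear complement of $T_{p}\sigma$, and
\[
L_{\epsilon}:=\{v\in\mathcal N: |v|=1,\ p+\epsilon v\in X\}.
\]
If the link is contractible, the step is a homotopy equivalence.
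If it is homotopy equivalent to $S^{q-1}$, then up to homotopy the step attaches one $q$-cell along the link, followed by cells of higher dimension.

For small $\epsilon$, the condition $p+\epsilon v\in X$ reads
\[
2\langle p_{i}-p_{j},v_{i}-v_{j}\rangle+\epsilon|v_{i}-v_{j}|^{2}\ge0,\qquad\langle u,v_{i}\rangle\le0 .
\]
Here $ij$ runs over the contacts of $p$, and $u$ runs over the outward normals of the sides of $K_{i}$ through $p_{i}$.
At $\epsilon=0$ these inequalities define a convex cone $\Gamma$.
The sets $L_{\epsilon}$ increase with $\epsilon$, and their intersection $L_{0}$ is the set of unit vectors in $\Gamma\cap\mathcal N$.
The space $\bigcup_{0\le t\le\epsilon}L_{t}\times\{t\}$ deformation retracts to $L_{\epsilon}$ by monotonicity, and to $L_{0}$ by (T).
Hence $L_{0}\hookrightarrow L_{\epsilon}$ is a homotopy equivalence.

We have $\Gamma=T_{p}\sigma\oplus(\Gamma\cap\mathcal N)$.
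If $\Gamma$ is not a linear subspace, then neither is $\Gamma\cap\mathcal N$, and $L_{0}$ is contractible.

If $\Gamma$ is a linear subspace, Stiemke's theorem of the alternative gives a relation among its inequalities with all coefficients positive.
That is, a function
\[
\tfrac12\sum\omega_{ij}|x_{i}-x_{j}|^{2}-\sum\lambda_{i,u}\langle u,x_{i}\rangle
\]
with positive coefficients has a critical point at $p$.
So every nontrivial component $G$ of the contact graph is a web.
This function is constant on $\sigma$, so its Hessian $\sum\omega_{ij}|v_{i}-v_{j}|^{2}$ vanishes on $T_{p}\sigma$.
Hence the flex space $W\subset\Gamma$ of $G$ meets $T_{p}\sigma$ trivially, and we may choose $\mathcal N\supset W$.

The link is now homotopy equivalent to $S^{q-1}$, where $q=\dim(\Gamma\cap\mathcal N)\ge\dim W$.
If $q\ge k+2$, the step is a $k$-isomorphism.
Otherwise $q=k+1$ and $\Gamma\cap\mathcal N=W$.
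By (ii) the $(k+1)$-cell is attached trivially, and the step is again a $k$-isomorphism.
\end{proof}

\subsection{Round containers}

\begin{defn}
A tuple $\bR$ of radii is \emph{$k$-regular} if $X^{>}(K)\hookrightarrow X(K)$ is a $k$-isomorphism whenever the $K_{i}$ are convex polygons sufficiently close to the disks $B_{R_{i}}$.
\end{defn}

By Lemma~\ref{polygons} and compactness, $\bR$ is $k$-regular if it has no limit web of index at most $k+1$.

\begin{prop}\label{round}
Suppose that $\bR\le\bR'$ coordinatewise, and that every point of the segment between them is $k$-regular.
Then $X(\bR)\hookrightarrow X(\bR')$ is a $k$-isomorphism.
\end{prop}

\begin{proof}
After subdividing the segment, we may assume that all the containers below are close to one $k$-regular tuple of disks.
Let $\tau(x)=\min_{i\ne j}|x_{i}-x_{j}|$ on $\prod K_{i}$.
Up to rescaling and homotopy, the inclusion $X(K)\hookrightarrow X(tK)$ is $\{\tau\ge1\}\hookrightarrow\{\tau\ge1/t\}$.
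By (T), this is a composite of homotopy equivalences and finitely many inclusions $X^{>}(sK)\hookrightarrow X(sK)$ with $1<s\le t$.
So it is a $k$-isomorphism when the $K_{i}$ are polygons.

Also by (T), there is a $t>1$ for which $X(\bR)\hookrightarrow X(t\bR)$ and $X(\bR')\hookrightarrow X(t\bR')$ are homotopy equivalences.
Take a convex polygon $P$ with $B_{1}\subset P\subset B_{t}$, and set $K_{i}=R_{i}P$ and $K'_{i}=R'_{i}P$.
Applying (I) to
\[
X(\bR)\subset X(K)\subset X(t\bR)\subset X(tK)
\]
shows that $X(\bR)\hookrightarrow X(K)$ is a $k$-isomorphism, and likewise $X(\bR')\hookrightarrow X(K')$.
Applying (I) to the containers $K\subset K'\subset sK\subset sK'$, with $s=\max R_{i}'/R_{i}$, shows that $X(K)\hookrightarrow X(K')$ is one too.
The proposition follows.
\end{proof}

\section{Webs of small index}\label{geometry}

For a given radius $R$, let
\[
\beta(\ell):=2\arcsin\frac{\ell}{2R}\qquad\text{and}\qquad g(a):=\beta(a+1)-(a+1)\beta(1).
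\]
A chord of length $\ell$ subtends the angle $\beta(\ell)$, and $g(a)$ is the angle gained by straightening $a$ consecutive vertices of an inscribed chain.
The function $g$ is increasing and convex with $g(0)=0$, so it is superadditive.
With $R_{*}:=(r_{n,k}-1)/2$, equation \eqref{threshold} gives
\begin{equation}\label{sign}
n\beta(1)+g(k)+g(1)\ \begin{cases}<2\pi&\text{if }R>R_{*},\\>2\pi&\text{if }R<R_{*}.\end{cases}
\end{equation}
The goal of this section is the following classification.

\begin{lem}\label{classification}
Let $n\ge10^{6}$, $k\le n/200$, and $R>R_{*}$.
Every limit web of index at most $k+1$ for $(R,\dots,R)$ is a convex cycle through all $n$ centers.
It has exactly $k+1$ unpinned vertices, and each of them is straight and adjacent to another one.
\end{lem}

\subsection{The band inequality}

Let $H$ be a connected plane graph with straight edges of unit length and at least one edge.
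The boundary of its unbounded face is a closed walk, the \emph{outer walk}.
Each corner of this walk has an \emph{outer angle} in $(0,2\pi]$, measured in the unbounded face.
A \emph{motion} of $H$ is a choice of vectors $v_{i}$ with $\langle v_{i}-v_{j},x_{i}-x_{j}\rangle=0$ on all edges.

\begin{lem}\label{bands}
Suppose that $H$ has $V$ vertices and that its outer walk has $N$ steps, $c_{0}$ outer angles equal to $\pi$, and $c_{+}$ outer angles greater than $\pi$.
Let $\mu$ be the dimension of the space of motions modulo translations.
Then
\[
V\ge 2N-2\mu-c_{0}-4c_{+}+8 .
\]
\end{lem}

\begin{proof}
Let $H$ have $E$ edges.
A bounded face whose boundary walk has length three or four is an equilateral triangle or a rhombus.
Let $f_{4}$ count the rhombi, and let $f_{5}$ count the bounded faces of length at least five.
There are $E-V+1$ bounded faces, so
\[
2E\ge N+3(E-V+1)+f_{4}+2f_{5}.
\]
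Counting equations gives $\mu\ge2V-2-E$.
Eliminating $E$, we get
\begin{equation}\label{euler}
V\ge N+1-\mu+f_{4}+2f_{5}.
\end{equation}

Choose one pair of opposite sides in each rhombus.
Declare these two sides equivalent, and declare the three sides of each triangular face equivalent.
Call the classes of the resulting equivalence relation \emph{bands}, and let $z$ be their number.
The edges of a band have the same direction modulo $\pi/3$.

A motion modulo translations is the same as a choice of angular velocities $t_{e}$ for the edges such that $\sum t_{e}\vec e=0$ around each bounded face.
If $t$ is constant on bands, then triangles impose no condition, each rhombus imposes at most one, and every other face imposes at most two.
Therefore $\mu\ge z-f_{4}-2f_{5}$, and \eqref{euler} yields
\begin{equation}\label{withz}
V\ge N+z+1-2\mu .
\end{equation}

It remains to bound $z$ from below.
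Join the midpoints of the sides of each triangle to its center, and join the midpoints of the chosen sides of each rhombus.
Each band becomes a connected set, and these sets are disjoint from one another and from the unbounded face.
By the Jordan curve theorem, the partition of the $N$ outer steps by band is noncrossing.
Let it have $z'\le z$ classes.

Represent the steps by $N$ points on a circle, and the corners by the arcs between them.
The convex hulls of the classes are disjoint, and a class of size $b$ adds $b-1$ complementary regions in the disk.
So there are $N+1-z'$ regions, and they divide the corners into that many nonempty groups.
Define the \emph{turn} at a corner to be its outer angle minus $\pi$.
The boundary of a region consists of arcs and of chords joining steps in a common band.
Hence the turns in each group add up to a multiple of $\pi/3$.

At most $c_{0}+c_{+}$ groups contain a nonnegative turn.
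Each of the others has total turn at most $-\pi/3$.
All the turns add up to $2\pi$ and none exceeds $\pi$, so the negative turns total at least $-\pi(c_{+}-2)$.
Thus
\[
N+1-z\le c_{0}+c_{+}+3(c_{+}-2).
\]
Substituting this in \eqref{withz} proves the lemma.
\end{proof}

\subsection{Webs of small index stay near the wall}

Lemma~\ref{bands} says that, away from its pins, a web of small index spends about two vertices per unit of outer boundary.
An arc of at most a half-circle is at most $\pi/2$ times as long as its chord, so such a shortcut costs more than following the wall.
The next proposition makes this precise.

\begin{prop}\label{depth}
Let $G$ be a limit web of index at most $j$ for radii $R_{i}\ge R$, where $R\ge10$ and $n\le7R$.
Let $h$ be its distance from the origin.
If $q$ is an integer with $1\le q\le R/2$ and $h<R-q$, then
\[
(4-\pi)\sqrt{(R-q)^{2}-h^{2}}\le n-2\pi(R-q)+4j+\frac{9n}{q}+1 .
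\]
\end{prop}

\begin{proof}
Choose $t\in\{R-q,\dots,R-1\}$ such that at most $n/q$ vertices have norm in $[t,t+1)$.
Call a vertex \emph{deep} if its norm is less than $t+1$, and \emph{shallow} otherwise.
Pins are shallow.
A \emph{terminal} is a deep vertex with a shallow neighbor.
Terminals have norm at least $t$, so their number $b$ is at most $n/q$.
A \emph{piece} is a component of the subgraph induced on the deep vertices.
Let $\Lambda$ be the sum of the perimeters of the convex hulls of the pieces, where a segment has perimeter twice its length.

\emph{Deep vertices.}
Consider a piece $H$ with at least one edge, as drawn in an approximating web $G^{\nu}$.
Let it have $b_{H}$ terminals, and let $j_{H}$ be the dimension of the space of its motions that vanish at the terminals.
These motions extend by zero to flexes of $G^{\nu}$, so $\sum_{H}j_{H}\le j$.
Also $\mu\le j_{H}+2b_{H}$.

A non-terminal vertex is unpinned and has all of its edges in $H$.
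It contributes nothing to $c_{+}$, and it contributes to $c_{0}$ only if it is straight, in which case it contributes at most two.
There are at most $j_{H}$ such straight vertices.
A terminal contributes at most four to $c_{0}+4c_{+}$.
So $c_{0}+4c_{+}\le2j_{H}+4b_{H}$, and by Lemma~\ref{bands} the piece has at least $2N-4j_{H}-8b_{H}$ vertices.

The outer walk is at least as long as the perimeter of the convex hull.
Summing over the pieces and letting $\nu\to\infty$ gives
\begin{equation}\label{deep}
V_{\mathrm{deep}}\ge2\Lambda-4j-8b .
\end{equation}
Moreover, non-terminal vertices are not extreme points, so each piece lies in the convex hull of its terminals.
This also passes to the limit.

\emph{Shallow vertices.}
Every ray from the origin meets $G$, by Proposition~\ref{central} if $h>0$ and trivially otherwise.
A segment that misses the origin, has endpoints of norm at least $t$, and subtends an angle $\theta$ has length at least $2t\sin(\theta/2)\ge2t\theta/\pi$.
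Applying this to the sides of the convex hulls, we see that the rays meeting pieces have total angle at most $\pi\Lambda/2t$.
The bound also holds if a side contains the origin, since then $\Lambda\ge4t$.

The remaining edges have at most $V_{\mathrm{shallow}}+b$ endpoints, all of norm at least $t$.
The directions of these endpoints cut the circle into at most that many arcs.
An arc covered by one of these edges has angle at most $2\arcsin(1/2t)\le t^{-1}+t^{-3}/20$.
Since $n\le20t^{2}$, we obtain
\begin{equation}\label{shallow}
2\pi t\le V_{\mathrm{shallow}}+b+1+\frac{\pi}{2}\Lambda .
\end{equation}

Together, \eqref{deep} and \eqref{shallow} give $(2-\pi/2)\Lambda\le n-2\pi t+4j+9b+1$.
Finally, a point $y\in G$ of norm $h<t$ lies in a piece.
Some terminal $y'$ of that piece has $\langle y'-y,y\rangle\le0$, so $|y'-y|^{2}\ge t^{2}-h^{2}$.
Hence $\Lambda\ge2\sqrt{t^{2}-h^{2}}$, and the proposition follows from $t\ge R-q$.
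\end{proof}

\subsection{Proof of Lemma~\ref{classification}}

\begin{proof}[Proof of Lemma~\ref{classification}]
We have $n<2\pi R$, so $R>159000$ and $k+1\le0.032R$.
Apply Proposition~\ref{depth} with $q=\lfloor R/100\rfloor$.
Its right side is at most $0.063R+0.128R+5701<0.23R$.
If $h\le0.95R$, its left side exceeds $0.23R$.
Therefore $h>0.95R$.

Let the central cycle $\gamma$ have $m=n-d$ edges.
By Proposition~\ref{central}, $d<0.1\pi R$, and the number of unpinned vertices on $\gamma$ is at most
\[
3d+k+1<R-1 .
\]
The pins cut $\gamma$ into paths with $a_{1},a_{2},\dots$ interior vertices.
Each path has length at most $R$ and avoids $B_{0.95R}$, so it winds about the origin by less than $\pi$.
Its endpoints lie on $\partial B_{R}$ at distance at most $a_{i}+1$, so it winds by at most $\beta(a_{i}+1)$.
Thus $2\pi\le m\beta(1)+\sum g(a_{i})$, and \eqref{sign} gives
\begin{equation}\label{gain}
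\sum g(a_{i})>d\beta(1)+g(k)+g(1).
\end{equation}

On $[0,R-1]$ we have $g'\le(2/\sqrt3-1)\beta(1)<\beta(1)/6$.
Consequently
\[
\sum g(a_{i})\le g(3d+k+1)\le g(k)+\frac{3d+1}{6}\beta(1),
\]
which contradicts \eqref{gain} unless $d=0$.
So the web is $\gamma$, its unpinned vertices are straight, and $\sum a_{i}\le k+1$.
By superadditivity, \eqref{gain} now forces $\sum a_{i}=k+1$ with no $a_{i}$ equal to $1$.
\end{proof}

\section{$CF_{n}(r)$ and $CC_{n}(r)$ at the threshold}\label{threshold section}

Throughout this section, $n\ge10^{6}$ and $0\le k\le n/200$.
Theorem~\ref{main} reduces to two statements.
\begin{itemize}
\item[(R)] \emph{Regularity.} If $R>R_{*}$, then $(R,\dots,R)$ is $k$-regular.
\item[(N)] \emph{Non-injectivity.} For $R$ just below $R_{*}$, there is a $k$-sphere in $X(R)$ that is homologically essential but contracts in $F_{n}(\R^{2})$.
\end{itemize}

\subsection{Contracting the flex spheres}

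The flex spheres of the webs in Lemma~\ref{classification} contract for the following reason.
Bending the long sides frees enough room for one disk elsewhere to leave the wall, and after that the ring is loose.

\begin{prop}\label{contract}
Let $p\in X(R)$ be a cycle as in Lemma~\ref{classification}, and let $w$ range over its flexes with $\|w\|\le1/R$.
In $p+w$, the unpinned vertices are interior to $B_{R}$, and nonconsecutive vertices are at distance greater than $1$.
The sphere $\{p+w:\|w\|=1/R\}$ is null-homotopic among the configurations in $X(R)$ without webs.
\end{prop}

\begin{proof}
Number the vertices cyclically, so that $p_{n}$, $p_{1}$, and $p_{2}$ are pins.
This is possible because $3(k+1)<n$.

A straight vertex $y$ lies on a chord of length $\ell$ with $3\le\ell\le k+2$, at integer distance $a\le\ell/2$ from its nearer end.
Then $R^{2}-|y|^{2}=a(\ell-a)\ge2a$, so $R-|y|>a/R$.
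The flex moves $y$ by at most $\sqrt a\,\|w\|\le a/R<0.02$, so $y$ stays interior to $B_{R}$.
The formula for $|y|^{2}$ also shows that consecutive norms in $p$ differ by less than $0.02$.
Hence the norms $\rho_{i}$ of the vertices of $p+w$ satisfy
\begin{equation}\label{chart}
0.9R\le\rho_{i}\le R\qquad\text{and}\qquad|\rho_{i}-\rho_{i+1}|\le\tfrac12 .
\end{equation}

For any $\rho$ satisfying \eqref{chart}, let $\alpha_{i}$ be the angle opposite the unit side in the triangle with sides $\rho_{i}$, $\rho_{i+1}$, and $1$:
\[
4\rho_{i}\rho_{i+1}\sin^{2}(\alpha_{i}/2)=1-(\rho_{i}-\rho_{i+1})^{2}.
\]
Put $\Theta(\rho)=\sum\alpha_{i}$.
Place points with norms $\rho_{i}$ around the origin, with angular gaps $\phi_{i}\ge\alpha_{i}$ that add up to $2\pi$.
Since $\alpha_{i}\ge\sqrt3/2R$, nonconsecutive points are at distance greater than $1$, and we get a configuration in $X(R)$.
If $\Theta(\rho)<2\pi$, then its contact graph has no cycle and misses the origin, so it has no web by Proposition~\ref{central}.

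We keep the direction of the first point fixed.
For given $\rho$ the admissible gaps form a convex set, which contains the continuous choice $\phi_{i}=\alpha_{i}+(2\pi-\Theta)/n$.
So it suffices to contract the sphere of vectors $\rho(p+w)$ subject to \eqref{chart} and $\Theta<2\pi$.

Changing a gap by $\delta$ changes the corresponding distance by at most $R\delta$.
Therefore
\begin{equation}\label{slack}
2\pi-\Theta\big(\rho(p+w)\big)\ge\frac1R\sum_{i}\Big(\sqrt{1+|w_{i}-w_{i+1}|^{2}}-1\Big)\ge\frac{0.4\,\|w\|^{2}}{R},
\end{equation}
and the right side equals $0.4R^{-3}$ on the sphere.

First decrease $\rho_{1}$ from $R$ to $R-\frac12$.
By the law of sines, $\alpha_{n}$ and $\alpha_{1}$ never exceed $\arcsin(1/R)=\beta(2)/2$.
So $\Theta$ increases by at most $g(1)<0.3R^{-3}$, and it stays below $2\pi$.
At the end, $\alpha_{n}$ and $\alpha_{1}$ are smaller than their initial value $\beta(1)$.
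Now keep $\rho_{1}=R-\frac12$ and shrink $w$ to $0$.
By \eqref{slack}, $\Theta<2\pi$ throughout.
\end{proof}

\begin{lem}\label{regular}
Statement (R) holds.
\end{lem}

\begin{proof}
If not, there are polygons $K^{\nu}_{i}\to B_{R}$ and configurations $p^{\nu}\in X(K^{\nu})$ with webs $G^{\nu}$ that violate the hypothesis of Lemma~\ref{polygons}.
Along a subsequence they converge to a cycle $p$ as in Lemma~\ref{classification}.
Then $G^{\nu}$ has index exactly $k+1$, and its flexes are the normal displacements of its straight vertices.

By Proposition~\ref{contract}, for large $\nu$ every $p^{\nu}+w$ with $0<\|w\|\le1/R$ lies in $X(K^{\nu})$ and has fewer contacts than $p^{\nu}$.
So we may enlarge the flex sphere to the sphere $\Sigma^{\nu}$ of radius $1/R$.
These spheres converge uniformly to the corresponding sphere $\Sigma$ for $p$.

Apply Proposition~\ref{push} to the image $A$ of the null-homotopy of $\Sigma$.
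The map $x\mapsto x+s\xi(x)$ carries $A$ into the open set $X^{\circ}(R)$.
A compact neighborhood of the result lies in $X^{\circ}(K^{\nu})$ for large $\nu$.
The homotopy $x+t\xi(x)$ moves $\Sigma^{\nu}$, through configurations without contacts, to a sphere uniformly close to the image of $\Sigma$.
That sphere is null-homotopic in $X^{\circ}(K^{\nu})$.
So $G^{\nu}$ satisfies (ii), a contradiction.
\end{proof}

\subsection{A class below the threshold}

\begin{prop}\label{convex}
If $y_{1},\dots,y_{m}$ are distinct points in cyclic order on the boundary of a convex polygon in $B_{R}$, then $\sum\beta(|y_{i+1}-y_{i}|)\le2\pi$.
\end{prop}

\begin{proof}
Follow an outward normal ray from $y_{i}$ to a point $z_{i}\in\partial B_{R}$.
These rays are disjoint, so the $z_{i}$ are in cyclic order and $\sum\beta(|z_{i+1}-z_{i}|)\le2\pi$.
The nearest-point projection to the polygon sends $z_{i}$ to $y_{i}$ and does not increase distances.
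\end{proof}

\begin{lem}\label{sharp}
Statement (N) holds.
Moreover, the sphere remains homologically essential in $CC_{n}(2R+1)$, and $H_{k}\big(CC_{n}(2R+1)\big)\not\cong H_{k}\big(C_{n}(\R^{2})\big)$.
\end{lem}

\begin{proof}
Write $\kappa_{i}(x)$ for the signed turning angle of the closed polygon $x_{1}\cdots x_{n}$ at $x_{i}$.

\emph{The cocycle.}
Take $R$ slightly less than $R_{*}$.
Let $Y\subset X(R)$ consist of the configurations in which $x_{1},\dots,x_{n}$ lie counterclockwise on the boundary of their convex hull and $\kappa_{1}=\dots=\kappa_{k}=0$.
This set is closed, since the $n$ points cannot be collinear in $B_{R}$.

On $Y$ we have $\kappa_{i}>0$ for all $i>k$.
Indeed, suppose that $\kappa_{i}=0$, and omit $x_{1},\dots,x_{k}$ and $x_{i}$.
The remaining sides have $\beta$-sum at least $n\beta(1)+g(k)+g(1)$, which contradicts \eqref{sign} and Proposition~\ref{convex}.

Therefore, within some open neighborhood, $Y$ is exactly the zero set of $(\kappa_{1},\dots,\kappa_{k})$.
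Pulling back the generator of $H^{k}(\R^{k},\R^{k}\setminus0)$ and applying excision gives a class $\eta\in H^{k}\big(X(R)\big)$ supported on $Y$.

\emph{The cycle.}
Let $p\in X(R_{*})$ be the counterclockwise cycle of unit edges whose straight vertices are $1,\dots,k$ and $k+2$, and whose other vertices lie on $\partial B_{R_{*}}$.
It exists by \eqref{threshold}.
On its flex space, the derivative of
\[
\kappa':=(\kappa_{1},\dots,\kappa_{k},\kappa_{k+2})
\]
is a second difference operator with zero boundary values, which is invertible.
So $\kappa'$ maps a small flex sphere to $\R^{k+1}\setminus0$ with degree $\pm1$.

The configurations on this sphere have no webs, by Proposition~\ref{central}.
By Proposition~\ref{push}, an arbitrarily small perturbation $\Sigma$ of it lies in $X^{\circ}(R_{*})$, and hence in $X(R)$ for all $R$ close to $R_{*}$.
On $\Sigma$, the map $\kappa'$ still has degree $\pm1$, and the other turning angles are positive.
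The points of $\Sigma$ in $Y$ form the preimage under $\kappa'$ of the positive last coordinate axis.
Thus $\langle\eta,[\Sigma]\rangle=\pm1$, where $[\Sigma]$ is the reduced class if $k=0$.
As $\Sigma$ is close to $p$, it contracts in $F_{n}(\R^{2})$.
This proves (N).

For the unordered space, note that a configuration near $p$ can be in convex position only in its given cyclic order.

\emph{Case $k=0$.}
The union of the $S_{n}$-translates of $Y$ is open and closed, and it contains exactly one of the two points of $\Sigma$.
So $CC_{n}(2R+1)$ is disconnected.

\emph{Case $k\ge2$.}
On $\Sigma$, the only $k$ consecutive turning angles that can vanish are $\kappa_{1},\dots,\kappa_{k}$.
So $\Sigma$ misses the other translates of $Y$, and the transfer of $\eta$ takes the value $\pm1$ on its image.
This image therefore has infinite order, whereas $H_{k}\big(C_{n}(\R^{2})\big)$ is finite \cite{Ar}.

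\emph{Case $k=1$.}
Let $Z\subset CC_{n}(2R+1)$ be the closed set of configurations lying on the boundary of their convex hull.
Let $Z_{0}\subset Z$ consist of those with a vanishing turning angle.
We showed above that this angle is unique.
The points of a configuration, with their cyclic order, define a principal $\Z/n$-cover of $Z$.
The distinguished point trivializes it over $Z_{0}$.
Since $Z\setminus Z_{0}$ is open, we can extend the cover trivially over the rest of $CC_{n}(2R+1)$.

Along the loop $\Sigma$, the set $Z$ is given by $\kappa_{1},\kappa_{3}\ge0$.
Counted with sign, the loop crosses this quadrant once, from $\kappa_{1}=0$ to $\kappa_{3}=0$ or the reverse.
Its monodromy is therefore $\pm2\ne0$ in $\Z/n$.
So the map $H_{1}\big(CC_{n}(2R+1)\big)\to H_{1}\big(C_{n}(\R^{2})\big)\cong\Z$ has a kernel.
It is nonzero on a full rotation of the container, so its source is not isomorphic to $\Z$.
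\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}[Proof of Theorem~\ref{main}]
Part (b) is Lemma~\ref{sharp}.

For (a), Lemma~\ref{regular} and Proposition~\ref{round} show that $X(R)\hookrightarrow X(R')$ is a $k$-isomorphism for $R_{*}<R<R'$.
Apply (T) to the least pairwise distance on $(B_{1})^{n}$.
It shows that $X(R')\hookrightarrow F_{n}(\R^{2})$ is a homotopy equivalence for large $R'$, and that $X(R_{*})\hookrightarrow X(R)$ is one for $R$ slightly above $R_{*}$.
So $CF_{n}(r)\hookrightarrow F_{n}(\R^{2})$ is a $k$-isomorphism for all $r\ge r_{n,k}$.

This settles $k=0$.
For $k\ge1$ the inclusion is $(k+1)$-connected, because $F_{n}(\R^{2})$ is aspherical \cite{FN}.
The same then holds for the quotients by the free $S_{n}$-actions.
A $(k+1)$-connected map induces isomorphisms on homology in degrees at most $k$.
\end{proof}

\section{Smaller containers and questions}\label{below}

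\subsection{Proof of Theorem~\ref{windows}}

As the container grows, it passes through radii at which a ring closes up.
We avoid these rings by enlarging the containers of the disks one at a time.

\begin{proof}[Proof of Theorem~\ref{windows}]
Put $R=(r-1)/2$.
We take $c$ small in terms of $k$.
By enlarging $M$, we may assume that $n$ is large in terms of both.
If $2\pi R\ge n+1$, then Theorem~\ref{main} applies.
So assume that $(1-c)n\le2\pi R<n+1$, and put $R'=R+1/2\pi$.
The radius $R'$ satisfies the same two hypotheses of the theorem, so by iteration it suffices to show that $X(R)\hookrightarrow X(R')$ is a $k$-isomorphism.
The assertions about homology and the unordered space then follow as in the proof of Theorem~\ref{main}.

Increase the $n$ radii from $R$ to $R'$ one after another.
By Proposition~\ref{round}, it is enough to exclude a limit web $G$ of index at most $k+1$ for a tuple in $[R,R']^{n}$ with at most one entry outside $\{R,R'\}$.

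For $q=\lfloor cR\rfloor$, the right side in Proposition~\ref{depth} is $O(cR)$.
Hence $h\ge(1-2c)R$.
The edges of the central cycle $\gamma$ lie in $B_{R'}$, on lines at distance at least $h$ from the origin.
So they are perpendicular to the radial direction up to an angle $O(\sqrt c)$, and consecutive vertices of $\gamma$ differ in norm by $O(\sqrt c)$.

A third edge at a vertex of $\gamma$ points within $\pi/6+O(\sqrt c)$ of the outward radial direction.
Such a vertex therefore has norm at most $R'-0.8<R-0.6$.
Apart from at most $k+1$ straight vertices and one pin, every vertex of $\gamma$ is thus of one of three kinds:
\begin{itemize}
\item a vertex of degree greater than two and norm less than $R-0.6$;
\item a pin of norm $R$;
\item a pin of norm $R'$.
\end{itemize}
For small $c$, the norm changes by less than $1/2\pi$ in $k+3$ steps, so only one kind occurs.
By Proposition~\ref{central}, there are only $O(cR)$ vertices of the first kind.
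So all but $k+2$ vertices of $\gamma$ lie on one circle, of radius $R''\in\{R,R'\}$.

By convexity, $\gamma$ then encloses $B_{R''-1}$, and it lies in $B_{R''+1}$.
Every edge of $\gamma$ therefore subtends an angle $(1+O(1/R))/R''$.
All but $2k+4$ of them subtend exactly $2\arcsin(1/2R'')=(1+O(R^{-2}))/R''$.
Adding these angles shows that $2\pi R''$ is within $O_{k}(1/n)$ of the number of edges of $\gamma$.
Since $2\pi R''-2\pi R$ is an integer, this contradicts the hypothesis once $M$ is large.

For the last assertion, take the sphere $\Sigma$ and the class $\eta$ from the proof of Lemma~\ref{sharp} for $m$ disks.
Add $n-m$ stationary disks with centers in $B_{R/2}$, and pull $\eta$ back along the map that forgets them.
The resulting sphere pairs to $\pm1$ with this class and contracts in $F_{n}(\R^{2})$.
\end{proof}

\subsection{Future directions}

The bound $n\ge10^{6}$ comes mostly from the cost of cutting a web along a circle in Proposition~\ref{depth}.

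\begin{quest}
For which small $n$ do $r_{n,0}$ and $r_{n,1}$ still give the thresholds for connectivity and for the braid group?
\end{quest}

A flat wall supports no ring, and Lemma~\ref{polygons} applies directly to a square container.
Progress on Diaconis's original question would therefore follow from a better understanding of webs of bounded index.
Lemma~\ref{bands} gives a linear lower bound on the size of their long free-standing parts.

\begin{quest}
Is there a web of bounded index with $O(L)$ vertices in a square of side $L$, for arbitrarily large $L$?
\end{quest}

\begin{thebibliography}{GKW}

\bibitem[Al]{Al} H.~Alpert, \emph{Restricting cohomology classes to disk and segment configuration spaces}, Topology Appl. 230 (2017).

\bibitem[AKM]{AKM} H.~Alpert, M.~Kahle, and R.~MacPherson, \emph{Configuration spaces of disks in an infinite strip}, J. Appl. Comput. Topol. 5 (2021).

\bibitem[Ar]{Ar} V.~I.~Arnold, \emph{On some topological invariants of algebraic functions}, Trans. Moscow Math. Soc. 21 (1970).

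\bibitem[BBK]{BBK} Y.~Baryshnikov, P.~Bubenik, and M.~Kahle, \emph{Min-type Morse theory for configuration spaces of hard spheres}, Int. Math. Res. Not. (2014), no.~9.

\bibitem[BC]{BC} E.~Bolker and H.~Crapo, \emph{Bracing rectangular frameworks. I}, SIAM J. Appl. Math. 36 (1979).

\bibitem[B\"o]{Bo} K.~B\"or\"oczky, \emph{\"Uber stabile Kreis- und Kugelsysteme}, Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math. 7 (1964).

\bibitem[Co]{Co} R.~Connelly, \emph{Rigidity of packings}, European J. Combin. 29 (2008).

\bibitem[DC]{DC} R.~C.~Dennis and E.~I.~Corwin, \emph{Dionysian hard sphere packings are mechanically stable at vanishingly low densities}, Phys. Rev. Lett. 128 (2022).

\bibitem[Di]{Di} P.~Diaconis, \emph{The Markov chain Monte Carlo revolution}, Bull. Amer. Math. Soc. 46 (2009).

\bibitem[DLM]{DLM} P.~Diaconis, G.~Lebeau, and L.~Michel, \emph{Geometric analysis for the Metropolis algorithm on Lipschitz domains}, Invent. Math. 185 (2011).

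\bibitem[FN]{FN} E.~Fadell and L.~Neuwirth, \emph{Configuration spaces}, Math. Scand. 10 (1962).

\bibitem[GKW]{GKW} J.~Gonz\'alez, M.~Kahle, and N.~Wawrykow, \emph{The 15 Puzzle and homological stability in the space direction}, arXiv:2602.21300.

\bibitem[GL]{GL} G.~Grasegger and J.~Legersk\'y, \emph{Flexibility and rigidity of frameworks consisting of triangles and parallelograms}, Comput. Geom. 120 (2024).

\bibitem[GM]{GM} M.~Goresky and R.~MacPherson, \emph{Stratified Morse Theory}, Springer, 1988.

\bibitem[Ka]{Ka} M.~Kahle, \emph{Sparse locally-jammed disk packings}, Ann. Comb. 16 (2012).

\bibitem[Kr]{Kr} G.~Kreweras, \emph{Sur les partitions non crois\'ees d'un cycle}, Discrete Math. 1 (1972).

\bibitem[PWZ]{PWZ} M.~Pham, N.~Wawrykow, and J.~Zweiback, \emph{The first homology of square-section braid groups}, arXiv:2610.12633.

\bibitem[Ra]{Ra} P.~Ramsey, \emph{Thick braids and other non-trivial homotopy in configuration spaces of hard discs}, arXiv:2311.16776.

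\bibitem[Sh]{Sh} M.~Shiota, \emph{Geometry of Subanalytic and Semialgebraic Sets}, Birkh\"auser, 1997.

\end{thebibliography}

\end{document}
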